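\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\T}{^{\mathrm T}}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Hamiltonian extensions from the relaxation function]
{Hamiltonian extension of dispersive and dissipative systems
by way of the relaxation function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Figotin and Schenker which
characterizes, by a power dissipation condition, the linear systems
with memory that have a quadratic Hamiltonian extension. The
relaxation function of the medium is shown to be the compression of
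an orthogonal group, and the generator of this group is used as a
constant magnetic field acting on hidden variables. The resulting
Hamiltonian is a single square, in which the given system enters
through an isometry. The proof uses no Herglotz representation,
boundary values or operator square roots, and it does not require
the susceptibility to be symmetric.
\end{abstract}

\maketitle

\section{Introduction}

That friction can be imitated by a conservative system goes back at
least to Lamb \cite{Lamb}, who damped an oscillator by tying it to an
infinite string. Figotin and Schenker \cite[Theorem 1.1]{FS} turned
this example into a general theorem: a linear time dispersive and
dissipative (TDD) system is part of a Hamiltonian system with
non-negative energy exactly when its susceptibility dissipates power.
Their proof prescribes the hidden system, a string, and solves for
the coupling. The coupling is in general a singular object, and much
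of the work goes into defining it and computing with it.

Here we do the opposite. We prescribe the coupling, an isometry, and
solve for the hidden system. This is possible if one starts from the
\emph{relaxation function} of the medium in place of its
susceptibility. However rough the susceptibility may be, the
relaxation function is continuous and equals the identity at time
zero, and power dissipation makes it positive definite.

\subsection{Hamiltonian systems}
We use the setting of \cite[\S5]{FS}. Hilbert spaces are real and
separable, $M\T$ is the adjoint of $M$, and sums and products of
operators have their natural domains. Laplace transforms act in the
complexified spaces, where the inner product is linear in its second
argument and $\re M=\frac12(M+M^\dagger)$.

A \emph{quadratic Hamiltonian system} $(J,K)$, with phase space $V$
and stress space $H$, consists of an orthogonal operator $J$ on $V$
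with $J^2=-1$ and a closed, densely defined operator $K$ from $V$ to
$H$ such that
\begin{equation}\label{HSC}
 L:=KJK\T\quad\text{is skew-adjoint.}
\end{equation}
The Hamiltonian is $\frac12\|Ku\|^2$. Condition \eqref{HSC}, taken
from \cite[\S5.1]{FS}, ensures that Hamilton's equation
$\partial_tu=JK\T Ku$ can be solved.

\subsection{Dissipative systems}
A \emph{susceptibility} is a strongly measurable function $\chi(t)$,
$t>0$, with values in the bounded operators on $H$, such that
\begin{equation}\label{growth}
 \int_0^\infty \e^{-\epsilon t}\|\chi(t)\|\dd t<\infty
 \quad\text{for every }\epsilon>0 .
\end{equation}
We write $(a*b)(t)=\int_0^ta(t-\tau)b(\tau)\dd\tau$, so that $1*b$ is
the primitive of $b$, and
$\widetilde a(z)=\int_0^\infty\e^{-zt}a(t)\dd t$.

In a TDD system the state $u$ obeys $\partial_tu=JK\T f+\rho$, where
$\rho$ is an external force and the stress $f$ depends on the history
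of $Ku$. As in \cite[\S5]{FS}, the force is switched on at a finite
time, say $t=0$. It takes values in $\D(K)$, and $\rho$ and $K\rho$
are locally integrable. Until $t=0$ the system is at rest, with $f=0$
and $u=u_0\in\ker K$. A \emph{solution} with data $(u_0,\rho)$ is a
pair $(u,f)$ of continuous functions on $[0,\infty)$ such that
\begin{subequations}\label{TDD}
\begin{align}
 u&=u_0+JK\T(1*f)+1*\rho, \label{evol}\\
 Ku&=f+\chi*f. \label{mat}
\end{align}
\end{subequations}
An equation is always understood to assert that the vectors in it lie
in the domains of the operators applied to them. Thus \eqref{evol} is
the weak evolution equation of \cite[\S5.4]{FS}, integrated in time.
Hamilton's equation is the case $\chi=0$.

The \emph{power dissipation condition} (PDC) is
\begin{equation}\label{PDC}
 \re\{z\widetilde\chi(z)\}\ge0\quad\text{for }\re z>0 .
\end{equation}
With $z=-\ii\zeta$ this is the condition
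$\operatorname{Im}\{\zeta\widehat\chi(\zeta)\}\ge0$ of \cite{FS}.
Boundary values, where they exist, inherit the inequality.

\subsection{Hamiltonian extensions}
A \emph{quadratic Hamiltonian extension} (QHE) of \eqref{TDD} is a
quadratic Hamiltonian system $(\mathcal J,\mathcal K)$, with phase
space $\mathcal V$ and stress space $\mathcal H$, together with
isometries $I_V:V\to\mathcal V$ and $I_H:H\to\mathcal H$, such that:
\begin{enumerate}
\item $\mathcal JI_V=I_VJ$ and $\mathcal KI_V=I_HK$;
\item for all data $(u_0,\rho)$, if $(U,F)$ solves Hamilton's equation
\begin{equation}\label{ext}
 U=I_Vu_0+\mathcal J\mathcal K\T(1*F)+1*I_V\rho,\qquad F=\mathcal KU,
\end{equation}
then \eqref{TDD} has a solution with $u=I_V\T U$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\chi$ be a susceptibility on $H$.
\begin{itemize}
\item[(a)] If $\chi$ satisfies the PDC, then \eqref{TDD} has a QHE
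for every quadratic Hamiltonian system $(J,K)$ with stress space $H$.
For all data, \eqref{TDD} and \eqref{ext} each have exactly one
solution, and $u=I_V\T U$, $f=I_H\T F$.
\item[(b)] If \eqref{TDD} has a QHE for one system $(J,K)$ in which
$K$ has dense range, then $\chi$ satisfies the PDC.
\end{itemize}
\end{theorem}

\noindent\textit{Remarks}: i.) In \cite{FS} it is assumed in addition
that $\chi(t)\T=\chi(t)$, and the proof is carried out when
$\operatorname{Im}\zeta\widehat\chi(\zeta)$ has an absolutely
continuous boundary measure with a bounded operator as its density at
almost every frequency. We need neither hypothesis.

ii.) Some qualification in (b) is unavoidable, although none is
stated in \cite[Theorem 1.1]{FS}. If $K=0$, then $(J,K)$ is a QHE of
\eqref{TDD} for every $\chi$, including $\chi\equiv-1$, which
violates the PDC. What is shown in \cite[\S2]{FS} is that the PDC is
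necessary for $\chi$ to be produced by a string. Such a string can be
attached to any $K$, in particular to the surjective map $K(p,q)=p$
on $V=H\oplus H$. So (b) contains that statement, and it applies to
extensions of any form.
\smallskip

The extension which proves (a) is as follows. The \emph{relaxation
function} $R$ is the solution of
\begin{equation}\label{R}
 R+\chi*R=1 .
\end{equation}
Thus $R(t)h$ is the stress at time $t$ when $Ku$ is held at the value
$h$ from time $0$ on. Under the PDC we find a Hilbert space
$\mathcal H$, an isometry $I:H\to\mathcal H$ and a skew-adjoint
operator $A$ on $\mathcal H$ with
\begin{equation}\label{dil}
 R(t)=I\T\e^{tA}I,\qquad t\ge0 .
\end{equation}
On $\mathcal V=V\oplus\mathcal H\oplus\mathcal H$ we then set
\begin{equation}\label{K}
 \mathcal J(u,p,q)=(Ju,-q,p),\qquad
 \mathcal K(u,p,q)=IKu+p+\tfrac12Aq,
\end{equation}
with $\D(\mathcal K)=\D(K)\oplus\mathcal H\oplus\D(A)$,
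$I_Vu=(u,0,0)$ and $I_H=I$.

\subsection{Relation with earlier work}

\subsubsection{Constructions in the frequency domain}
The proof in \cite[\S5]{FS} starts from the Herglotz representation
of $\operatorname{Im}\zeta\widehat\chi(\zeta)$. The coupling is the
Fourier transform of the operator square root of the boundary values.
It need not be closable, so the extended generator is handled through
a triangular factorization. The material relation is then recovered
by a resolvent computation and a second use of the Herglotz formula.
Conservative formulations of the Maxwell equations
\cite{Tip,CJK,CJ} likewise rest on a spectral representation of the
susceptibility. None of these steps occurs below. Our tools are a
Neumann series, Laplace inversion, and the basic theory of orthogonal
groups. The longer route does give an explicit string, which is used
in \cite{FS} to compute energy densities and stress tensors. We do
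not treat those applications.

\subsubsection{Dilations and heat baths}
The passage from a positive definite function to a group is the
classical construction of Kolmogorov and Naimark; see
\cite[Ch.~I, \S7]{SzNF}. Its use for heat baths goes back to
\cite{FKM,LT}. In \cite{FS0} and \cite[Appendix B]{FS} it is applied
to the friction function $\partial_t\chi$, a distribution, and gives
a conservative extension with a possibly unbounded coupling but no
symplectic structure. The paper \cite{FS0} also treats the admittance
of the whole system; our $\widetilde R$ is that admittance for $L=0$.
Baths in which the generator of a group serves as a Poisson operator
appear, for example, in \cite{MPZ}. Our variable $p+\frac12Aq$ obeys
an equation of that type. Its expression through canonical variables
is the familiar one for the velocity of a charge in a constant
magnetic field.

\subsubsection{Relaxation functions}
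The closest idea known to us is that of Hanyga and Seredy\'nska
\cite{HS}. They derive a Hamiltonian for viscoelasticity, with a
continuum of oscillators, from the positive definiteness of the
relaxation modulus. The possibility of inverting \eqref{mat} is
mentioned, and set aside, in a footnote of \cite{FS}. The
announcement \cite{FS1} anticipates that non-symmetric $\chi$ would
call for terms mixing momenta and coordinates. What we add is the
combination \eqref{dil}, \eqref{K}, together with the observation
that it settles the domain questions for unbounded $K$ in a few
lines.

\subsection{Organization of the paper}
Section \ref{formal} explains the construction by a formal
calculation. Section \ref{precise}, which does not depend on it,
contains the complete proof of Theorem \ref{main}.

\section{Formal derivation of the extension}\label{formal}

The Hamiltonian defined by \eqref{K} is $\frac12\|F\|^2$, where
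$F=IKu+p+\frac12Aq$. With $f=I\T F$, Hamilton's equations read
\[
 \partial_tu=JK\T f+\rho,\qquad \partial_tp=\tfrac12AF,\qquad
 \partial_tq=F .
\]
The first is the evolution equation of the TDD system. The other two
give $\partial_tF=AF+I\partial_tKu$, so by \eqref{dil}
\[
 f(t)=\int_0^tI\T\e^{(t-\tau)A}I\,\partial_\tau Ku(\tau)\dd\tau
     =(R*\partial_tKu)(t).
\]
By \eqref{R}, this is the material relation \eqref{mat} solved for
$f$.

For example, instantaneous friction corresponds to
$\chi\equiv\gamma>0$ and $R(t)=\e^{-\gamma t}$. One may take
$\mathcal H=L^2(\mathbb R,H)$, $A=\partial_s$ and
$(Ih)(s)=\sqrt{2\gamma}\,\e^{-\gamma s}\mathbf 1_{s>0}\,h$. The string
coupling of \cite{FS} for the same medium is
$\sqrt{2\gamma}\,\delta(s)$.

\section{Precise construction and proof of the theorem}\label{precise}

We use three standard facts; see \cite[Ch.~VIII]{RS} for the first
and \cite[\S3.1]{ABHN} for the second.
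\begin{itemize}
\item[(F1)] The generators of strongly continuous orthogonal groups
are the skew-adjoint operators (Stone's theorem), and $\e^{tA}$ has
Laplace transform $(z-A)^{-1}$ for $\re z>0$. A skew-symmetric
operator $A$ with $1\pm A$ onto is densely defined and skew-adjoint.
\item[(F2)] If $A$ is skew-adjoint and $b$ is locally integrable,
then $x=A(1*x)+1*b$ has exactly one continuous solution, namely
$x(t)=\int_0^t\e^{(t-\tau)A}b(\tau)\dd\tau$.
\item[(F3)] If $A$ is skew-adjoint and $B$ is bounded with
$\re B\ge c>0$, then $B-A$ has a bounded inverse, of norm at most
$1/c$. Indeed, this closed operator and its adjoint are both bounded
below by $c$.
\end{itemize}
Throughout, we fix $\sigma>0$ with
$\int_0^\infty\e^{-\sigma t}\|\chi(t)\|\dd t\le\frac12$ and put
\[
 Z(z)=z\bigl(1+\widetilde\chi(z)\bigr).
\]
This function is analytic for $\re z>0$, and the PDC says that
$\re Z(z)\ge\re z$.

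\subsection{Evolution in stress space}
Since $K$ is closed, $K(1*\rho)=1*K\rho$. Substituting \eqref{evol}
into \eqref{mat}, we see that $(u,f)$ is a solution if and only if
$f$ is a continuous solution of
\begin{equation}\label{stress}
 f+\chi*f=L(1*f)+1*K\rho
\end{equation}
and $u$ is given by \eqref{evol}. Such a $u$ is continuous because
$K\T$ is bounded on $\D(L)$ with its graph norm, by the closed graph
theorem. The same applies to \eqref{ext}, with $\chi=0$. So by (F2),
if $(\mathcal J,\mathcal K)$ is a quadratic Hamiltonian system with
property (1) of a QHE, then \eqref{ext} has exactly one solution, and
\begin{equation}\label{Fsol}
 F(t)=\int_0^t\e^{(t-\tau)\mathcal L}I_HK\rho(\tau)\dd\tau,
 \qquad \mathcal L=\mathcal K\mathcal J\mathcal K\T .
\end{equation}

\subsection{The relaxation function}
For every $T$, convolution with $\chi$ has norm at most $\frac12$ on
$C([0,T],H)$ with the norm $\sup\e^{-\sigma t}\|f(t)\|$. Hence
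$f\mapsto f+\chi*f$ is a bijection of $C([0,\infty),H)$. In
particular \eqref{R} defines a strongly continuous $R$, with $R(0)=1$
and $\|R(t)\|\le2\e^{\sigma t}$. Convolving \eqref{R} with a
continuous $g$ shows that $R*g$ is the solution $x$ of
$x+\chi*x=1*g$. Therefore, for continuous $f$ and $g$,
\begin{equation}\label{invert}
 f+\chi*f=g\quad\Longleftrightarrow\quad 1*f=R*g .
\end{equation}

\begin{lemma}[Dilation of the relaxation function]\label{lem}
If the PDC holds, then $R$ has a representation \eqref{dil}.
\end{lemma}

\begin{proof}
By the PDC and (F3), $Z(z)^{-1}$ exists and is analytic for
$\re z>0$, with $\|Z(z)^{-1}\|\le1/\re z$ and $\re Z(z)^{-1}\ge0$. By
\eqref{R} it equals $\widetilde R(z)$ for $\re z>\sigma$. For
$\psi\in C_c^\infty((0,\infty),H)$ and $\eta>\sigma$, Laplace
inversion gives
\[
 (R*\psi)(t)=\frac1{2\pi}\int_{\mathbb R}
 \e^{zt}Z(z)^{-1}\widetilde\psi(z)\dd\omega,\qquad z=\eta+\ii\omega .
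\]
Since $\widetilde\psi$ is entire and decays rapidly in vertical
strips, Cauchy's theorem extends this formula to every $\eta>0$.
Pairing it with $\e^{-2\eta t}\psi(t)$, we get
\[
 \int_0^\infty\e^{-2\eta t}\langle\psi,R*\psi\rangle\dd t
 =\frac1{2\pi}\int_{\mathbb R}\re\bigl\langle\widetilde\psi(z),
 Z(z)^{-1}\widetilde\psi(z)\bigr\rangle\dd\omega\ \ge\ 0 .
\]
Put $R(-t)=R(t)\T$, so that $R$ is weakly continuous on $\mathbb R$.
Letting $\eta\to0$ gives
$\iint\langle\psi(t),R(t-t')\psi(t')\rangle\dd t\dd t'\ge0$. Now let
$\psi$ approach a finite sum of point masses. As only differences of
times occur, we find that the symmetric form
\[
 \langle x,y\rangle=\sum_{t,t'}\langle x(t),R(t-t')y(t')\rangle
\]
on finitely supported functions $\mathbb R\to H$ is non-negative.

Let $\mathcal H$ be the completion of this space modulo null vectors,
and let $Ih$ be the function equal to $h$ at $0$ and to zero
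elsewhere. The shifts $(O_\tau x)(t)=x(t+\tau)$ preserve the form,
and $\langle x,O_\tau x\rangle$ is continuous in $\tau$. So they
define a strongly continuous orthogonal group $\e^{\tau A}$. By
construction $\langle Ig,O_\tau Ih\rangle=\langle g,R(\tau)h\rangle$,
which is \eqref{dil}. Taking $\tau=0$ shows that $I$ is an isometry.
\end{proof}

\subsection{The extended system}
Assume the PDC, and define $\mathcal J$ and $\mathcal K$ by
\eqref{K}. Clearly $\mathcal J$ is orthogonal, $\mathcal J^2=-1$,
$\mathcal K$ is densely defined, and property (1) of a QHE holds.

Put $B=Z(1)$, so that $\re B\ge1$. By \eqref{dil}, $R$ is bounded, so
we may transform \eqref{R} at $z=1$. This gives
\begin{equation}\label{B}
 I\T(1-A)^{-1}I=B^{-1}.
\end{equation}
Thus the bounded operator $Q=BI\T(1-A)^{-1}$ satisfies $QI=1$, and
$QA=Q-BI\T$ on $\D(A)$. Applying $Q$ to \eqref{K}, we obtain for
$U=(u,p,q)\in\D(\mathcal K)$
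\begin{equation}\label{Ku}
 Ku=Q\mathcal KU-Qp-\tfrac12(Q-BI\T)q .
\end{equation}

\begin{proposition}[The extension is Hamiltonian]\label{prop:ham}
The operator $\mathcal K$ is closed, and
$\mathcal L=\mathcal K\mathcal J\mathcal K\T$ is skew-adjoint.
\end{proposition}

\begin{proof}
If $U_n$ and $\mathcal KU_n$ converge, then $Ku_n$ converges by
\eqref{Ku}, and hence so does $Aq_n$. Since $K$ and $A$ are closed,
so is $\mathcal K$.

The domain of $\mathcal K$ is a direct sum, so its adjoint is
computed component by component:
\begin{equation}\label{JKT}
 \mathcal J\mathcal K\T F=\bigl(JK\T I\T F,\ \tfrac12AF,\ F\bigr),
\end{equation}
on the set of $F\in\D(A)$ with $I\T F\in\D(K\T)$. Hence
\[
 \mathcal L=A+ILI\T,\qquad
 \D(\mathcal L)=\{F\in\D(A):I\T F\in\D(L)\},
\]
and $\mathcal L$ is skew-symmetric. Given $G\in\mathcal H$, use (F3)
to define
\[
 f=(B-L)^{-1}QG,\qquad F=(1-A)^{-1}(G+ILf).
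\]
Then $BI\T F=QG+Lf=Bf$, so $I\T F=f\in\D(L)$ and $(1-\mathcal L)F=G$.
Thus $1-\mathcal L$ is onto. The transpose of \eqref{B} is \eqref{B}
for $-A$ and $B\T$. So the same argument, with $-A$, $-L$, $B\T$ in
place of $A$, $L$, $B$, shows that $1+\mathcal L$ is onto. Now apply
(F1).
\end{proof}

\subsection{Dynamics of the open subsystem}
The next proposition completes the proof of Theorem \ref{main}(a).

\begin{proposition}[Elimination of the hidden variables]
Let $U=(u,p,q)$ and $F$ solve \eqref{ext}, and put $f=I\T F$. Then
$(u,f)$ is the unique solution of \eqref{TDD}.
\end{proposition}

\begin{proof}
By \eqref{JKT}, the three components of the first equation in
\eqref{ext} are \eqref{evol}, $p=\frac12A(1*F)$ and $q=1*F$. Hence
$F=Aq+IKu$. Here $Ku$ is continuous by \eqref{Ku}, so we may
integrate and obtain $q=A(1*q)+1*IKu$. By (F2) and \eqref{dil},
\[
 1*f=I\T q=R*Ku .
\]
By \eqref{invert}, this is \eqref{mat}.

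For uniqueness, let $(u,f)$ be a solution with zero data, and put
$g=Ku$. Then $R*g=1*f$ by \eqref{invert} and $g=L(1*f)$ by
\eqref{stress}, so $\langle g,R*g\rangle=0$ at all times. The
function $y(t)=\int_0^t\e^{-\tau A}Ig(\tau)\dd\tau$ satisfies
$I\T\e^{tA}y=R*g$, and therefore
$\partial_t\|y\|^2=2\langle g,R*g\rangle=0$. So $y=0$, whence
$1*f=0$, $f=0$ and $u=0$.
\end{proof}

\subsection{Necessity of power dissipation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $(\mathcal J,\mathcal K)$ now be an arbitrary QHE. Transposing
property (1) shows that
$I_V\T\mathcal J\mathcal K\T=JK\T I_H\T$ on $\D(\mathcal K\T)$. Apply
$I_V\T$ to \eqref{ext} and compare with \eqref{evol}. This gives
$K\T(1*f)=K\T(1*I_H\T F)$. Since $K$ has dense range, $K\T$ is
injective, so $f=I_H\T F$.

Put $Y(z)=I_H\T(z-\mathcal L)^{-1}I_H$ for $\re z>0$, and take a
constant force $\rho\equiv v\in\D(K)$. By \eqref{Fsol}, $f$ grows at
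most linearly and $z\widetilde f(z)=Y(z)Kv$. As $L$ is closed, we may
transform \eqref{stress}, with the result
\[
 (Z(z)-L)Y(z)h=h
\]
for $h=Kv$. By density and closedness this holds for every $h$. For
real $z\ge\sigma$ we have $\re Z(z)\ge z/2$, so $Z(z)-L$ is
injective, and therefore
\[
 Y(z)(Z(z)-L)g=g,\qquad g\in\D(L).
\]
By analyticity the last identity holds whenever $\re z>0$. It says
that $G=(z-\mathcal L)^{-1}I_H(Z(z)-L)g$ satisfies $I_H\T G=g$. Since
$L$ and $\mathcal L$ are skew-adjoint,
\[
 \re\langle g,Z(z)g\rangle=\re\langle G,(z-\mathcal L)G\rangle
 =(\re z)\|G\|^2\ge(\re z)\|g\|^2 .
\]
As $\D(L)$ is dense, $\re Z(z)\ge\re z$, which is the PDC.
\end{proof}

\end{document}
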